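\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Of}{\Omega_{\rm f}}
\newcommand{\Oe}{\Omega_{\rm e}}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\Gf}{\Gamma_{\rm f}}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
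\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Navier-Stokes-wave system with vacuum]{On the Navier-Stokes-wave system with a free interface: vacuum, rough densities, and the optimal Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an elastic body with a smooth curved boundary immersed in a three-dimensional viscous compressible fluid. We prove local existence and uniqueness for every nonnegative, piecewise H\"older continuous initial density and for fluid and structure velocities in $B^{1/2}_{2,1}$. Vacuum may reach the interface, and no compatibility condition is imposed there. For the density, fluid velocity, and structure velocity in $H^{s_1}\times H^{s_2}\times H^{s_3}$, we show that all data admit a solution with the flow map continuous in $W^{1,\infty}$ if and only if $s_1>3/2$, $s_2>1/2$, and $s_3>1/2$. We also settle the borderline case $s=2$ left open by Kukavica, Li, and Tuffaha.
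\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper determines how rough, and how degenerate, the initial data may be in the free boundary problem for an elastic body immersed in a viscous compressible fluid. The fluid obeys the barotropic Navier-Stokes equations, and the displacement $w$ of the body solves the wave equation. The velocities and the normal stresses agree on the interface, which moves with the flow. We denote the initial density, fluid velocity, and structure velocity by $\rho_0$, $v_0$, and $w_1$.

For an incompressible fluid, local solutions were first constructed by Coutand and Shkoller \cite{CS1,CS2}. In a flat channel, the regularity was later lowered to $v_0\in H^{3/2+\eps}$ and $w_1$ slightly better than $H^1$ in \cite{RV,KLT2}, while general domains were treated in \cite{BGT} for $(v_0,w_1)\in H^2\times H^{9/8}$. Breit and Gaudin \cite{BrG} recently reached critical Besov spaces when the structure is a damped shell.

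The compressible problem was solved by Boulakia and Guerrero \cite{BG1} for $(\rho_0,v_0,w_1)\in H^3\times H^4\times H^2$, and by Kukavica and Tuffaha \cite{KT} for data in $H^{3/2+\eps}\times H^3\times H^{3/2+\eps}$; see \cite{BG2} for nonlinear elasticity. The closest work to ours is that of Kukavica, Li, and Tuffaha \cite{KLT1}. In a flat channel, they obtained a unique solution for
\[
 \rho_0,\ \rho_0^{-1},\ v_0\in H^s,\qquad w_1\in H^{s-1/2},\qquad 2<s<5/2,
\]
under two additional trace hypotheses and four compatibility conditions, and they asked whether $s=2$ is admissible. In all these works the density is continuous and bounded away from zero.

More is known without the body. Danchin \cite{D} solved the compressible equations in critical Besov spaces using Lagrangian coordinates, strong solutions with vacuum were constructed in \cite{CCK}, and density jumps across an interface were studied by Hoff \cite{H}. Critical velocities were combined with bounded densities for inhomogeneous incompressible fluids in \cite{Z}, and with vacuum in \cite{HSWZ}. Do and Khai \cite{DK} recently treated the full compressible system in the whole space with vacuum, a continuous density of critical regularity, and a velocity in $B^{1/2}_{2,1}$. For ill-posedness in certain critical spaces, see \cite{CMZ}.

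Here we allow a curved interface and any nonnegative density which is piecewise in $B^{3/p}_{p,1}$ for some $p<\infty$. Thus the density may vanish on an open set adjacent to the body, it may jump across a closed surface in the fluid, and its H\"older exponent may be arbitrarily small. Both velocities are taken in $B^{1/2}_{2,1}$ (Theorem~\ref{T01}). We answer the question from \cite{KLT1} in Theorem~\ref{T02}, and we prove in Theorem~\ref{T03} that existence fails at each of the three endpoints $\rho_0\in H^{3/2}$, $v_0\in H^{1/2}$, and $w_1\in H^{1/2}$.

The main difficulty is that vacuum destroys the parabolic maximal regularity on which \cite{KLT1} is based. We use instead that, in Lagrangian coordinates, the coefficient of $v_t$ is the time-independent function $\rho_0$. An energy estimate for the Laplace transform then gives regularity in time with constants depending only on $\sup\rho_0$, and the stationary Lam\'e system converts it into regularity in space. Next to a vacuum, the body is not a lower order perturbation, so we keep it in this energy estimate, where it has a favorable sign. A second difficulty is that a rough density requires $L^p$ spaces, in which the wave equation behaves poorly. We show that, for short times, the Dirichlet-to-Neumann map of the wave equation differs from a stationary operator by at most one time derivative (Lemma~\ref{L03}). This relies on the hidden regularity of \cite{LLT}, in a tangential form related to the flat estimates of \cite{RV}. Finally, for rough $w_1$ we have no bound on $\nabla v$ in $L^1_tL^\infty_x$, and we control the flow map by an endpoint version of Young's integral \cite{Y}.

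Two further ideas are borrowed. The decomposition of $v_0$ into dyadic pieces estimated by the energy method follows \cite{Z,HSWZ}. In the nonexistence proof, the lacunary sums and the comparison with the linearized evolution are in the spirit of the work on the Euler equations in \cite{BL,EM}.

Section~\ref{sec2} contains the model and the statements. Section~\ref{sec3} provides the product and hidden regularity inequalities, and Section~\ref{sec4} the elliptic estimates. We solve the linear coupled system in Section~\ref{sec5} and prove Theorems~\ref{T01} and~\ref{T02} in Section~\ref{sec6}. Theorem~\ref{T03} is proven in Section~\ref{sec7}.

\section{The model and main results}\label{sec2}
Let $\Omega$ be a smooth bounded domain in $\R^3$ or in $\mathbb T^2\times\R$. The body occupies a smooth open set $\Oe\Subset\Omega$ and the fluid occupies $\Of=\Omega\setminus\overline{\Oe}$. Set $\Gc=\partial\Oe$ and $\Gf=\partial\Omega$, and let $\nu$ be the unit normal pointing out of $\Oe$. We assume that every component of $\Of$ is adjacent to $\Gf$. This includes the channel of \cite{KLT1}.

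Given the Lagrangian velocity $v$, let
\[
 \xi(t)=\int_0^t v\,d\tau,\qquad \eta=x+\xi,\qquad a=(\nabla\eta)^{-1},\qquad J=\det\nabla\eta .
\]
The continuity equation integrates to $\rho=\rho_0/J$. With the viscosities $\lambda,\mu>0$ and the pressure law $q$, put
\[
 S(M)=\lambda(M+M^T)+\mu(\tr M)I,\qquad
 \mathbb P=J\bigl(S(\nabla v\,a)-q(\rho_0/J)I\bigr)a^T .
\]
The system reads
\begin{equation}\label{EQ01}
\begin{aligned}
 &\rho_0v_t=\dive\mathbb P\ \text{ in }\Of, \qquad w_{tt}-\Delta w=0\ \text{ in }\Oe,\\
 &v=w_t,\quad \mathbb P\nu=\partial_\nu w\ \text{ on }\Gc,\qquad v=0\ \text{ on }\Gf,\\
 &(\rho_0v,w,w_t)(0)=(\rho_0v_0,w_0,w_1).
\end{aligned}
\end{equation}
If $\rho_0>0$, then by the Piola identity this is the system of \cite{KLT1}, whose unknown is $R=J/\rho_0$. We assume that $q\in C[0,\infty)\cap C^\infty(0,\infty)$ and that $q(\rho)$ and $\rho q'(\rho)$ are Lipschitz on bounded sets, as is the case for $q=\rho^\alpha$ with $\alpha\ge1$. The behavior of $q$ near zero is irrelevant when $\inf\rho_0>0$.

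Let $V=\{u\in H^1(\Of):u=0\text{ on }\Gf\}$, and denote the $L^2$ products on $\Of$ and $\Oe$ by $(\cdot,\cdot)$ and $(\cdot,\cdot)_{\rm e}$. A \emph{weak solution} on $(0,T)$ is a pair $v\in L^2((0,T),V)$, $w\in H^1((0,T)\times\Oe)$ such that $\nabla\eta$ is bounded, $J$ has a positive lower bound, $w(0)=w_0$, $w=w_0+\xi$ on $\Gc$, and
\begin{equation}\label{EQ02}
 (\rho_0(v(t)-v_0),\phi)+(w_t(t)-w_1,\phi)_{\rm e}
 +\int_0^t\bigl((\mathbb P,\nabla\phi)+(\nabla w,\nabla\phi)_{\rm e}\bigr)d\tau=0
\end{equation}
for a.e.~$t$ and all $\phi\in H^1_0(\Omega)$.

Fix $p\in[6,\infty)$ and a compact smooth surface $\Sigma\subset\Of$ without boundary, which may be empty or disconnected. Let $X$ consist of the functions which belong to $B^{3/p}_{p,1}$ on each component of $\Of\setminus\Sigma$. It is a Banach algebra embedded in $L^\infty$, and $\|\Phi(f)\|_X\les1+\|f\|_X$ for Lipschitz $\Phi$. It contains $H^s(\Of)$ for $s>3/2$ and the piecewise $C^\alpha$ functions for $\alpha>3/p$.

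For the fluid velocity we use $\cB=(L^2(\Of),V)_{1/2,1}$, which is $B^{1/2}_{2,1}(\Of)$ with the no-slip condition built in. It contains all functions in $H^s(\Of)$, $s>1/2$, which vanish on $\Gf$. We write $d=(v_0,w_0,w_1)\in\cD$ if
\[
 \|d\|_{\cD}=\|v_0\|_{\cB}+\|w_0\|_{B^{3/2}_{2,1}(\Oe)}+\|w_0\|_{B^{1+2/p}_{p,1}(\Gc)}+\|w_1\|_{B^{1/2}_{2,1}(\Oe)}<\infty .
\]
For a Banach space $E$, abbreviate $B^s_tE=B^s_{2,1}(\R,E)$ (cf.~\cite{Am}), and set
\[
 \cN(E)=L^1(\R,E)+B^{-1/2}_tE,\qquad \cS=\cN(X)\cap B^{1/4}_tL^2(\Of).
\]
With $\chi_T=\mathbf 1_{[0,T]}$, our solution space is
\[
 \cZ_T=\{v\in L^2((0,T),V):\ \|v\|_T:=\|\chi_T\nabla v\|_{\cS}<\infty\}.
\]
As in \cite{KLT1}, we denote $K^s=H^{s/2}((0,T),L^2(\Of))\cap L^2((0,T),H^s(\Of))$.

\begin{Theorem}\label{T01}
Let $0\le\rho_0\in X$ and $d\in\cD$. For every sufficiently small $T>0$, the system \eqref{EQ01} has exactly one weak solution with $v\in\cZ_T$. It satisfies
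\[
 \nabla\eta,\ \rho\in C([0,T],X),\qquad (w,w_t)\in L^\infty((0,T),H^1(\Oe)\times L^2(\Oe)),
\]
and $\eta(t)$ is bi-Lipschitz on $\overline{\Of}$. For fixed $\rho_0$, the map $d\mapsto v\in\cZ_T$ is defined and Lipschitz in a neighborhood of the given data.
\end{Theorem}

The next statement is the case $s=2$ of \cite[Theorem~2.1]{KLT1}, for general domains and with fewer hypotheses.

\begin{Theorem}\label{T02}
Assume that $\rho_0\in H^2(\Of)$, $\inf\rho_0>0$, $v_0\in H^2(\Of)\cap V$, $w_0=0$, and $w_1\in H^{3/2}(\Oe)$, with
\begin{equation}\label{EQ03}
 v_0=w_1,\qquad (S(\nabla v_0)-q(\rho_0)I)\nu=0\qquad\text{on }\Gc .
\end{equation}
Then, for small $T>0$, the solution satisfies
\[
 v\in K^3,\qquad R\in H^1((0,T),H^2(\Of)),\qquad (w,w_t)\in C([0,T],H^{9/4}(\Oe)\times H^{5/4}(\Oe)).
\]
\end{Theorem}

\begin{Theorem}\label{T03}
Assume that $q$ is not constant. There is $c_0>0$ such that each of the classes
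\begin{itemize}
\item[(a)] $\rho_0\in H^{3/2}(\Of)\cap C(\overline{\Of})$, $v_0$ smooth, $w_1=0$;
\item[(b)] $\rho_0$ constant, $v_0\in H^{1/2}(\Of)$, $w_1=0$;
\item[(c)] $\rho_0$ constant, $v_0$ smooth, $w_1\in H^{1/2}(\Oe)$
\end{itemize}
contains data, with $\inf\rho_0>0$, $w_0=0$, and $v_0=0$ near $\Gf$, for which no weak solution on any time interval satisfies $\limsup_{t\to0}\|\nabla\eta(t)-I\|_{L^\infty}<c_0$.
\end{Theorem}

Theorems~\ref{T01} and~\ref{T03} together give the following.

\begin{Corollary}
Let $q$ be nonconstant and $s_1,s_2,s_3\ge0$. Consider the data $0\le\rho_0\in H^{s_1}\cap L^\infty$, $v_0\in H^{s_2}$, $w_0=0$, $w_1\in H^{s_3}$, where $v_0=0$ on $\Gf$ if $s_2>1/2$. All of them admit a local weak solution with $\eta\in C([0,T],W^{1,\infty}(\Of))$ if and only if $s_1>3/2$, $s_2>1/2$, and $s_3>1/2$.
\end{Corollary}

\begin{Remark}
Since $K^{s+1}\subset\cZ_T$ for $s>3/2$, the solutions of \cite{KLT1} coincide with ours for small times. Uniqueness in Theorem~\ref{T01} is asserted in $\cZ_T$ only. Theorem~\ref{T03} concerns solutions whose flow starts continuously in $W^{1,\infty}$, and it does not exclude Eulerian weak solutions with a rougher flow.
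\end{Remark}

From here on, implicit constants may depend on the domains, $\Sigma$, $p$, $\lambda$, $\mu$, $q$, and an upper bound for $\|\rho_0\|_{L^\infty}$. They do not depend on $T$ or on any other feature of the data. We use standard embedding, trace, and interpolation theorems \cite{Tr} without comment.

\section{Space-time product and hidden regularity inequalities}\label{sec3}
Let $P_k$, $k\ge0$, be the inhomogeneous Littlewood-Paley projections in time, so that $\|g\|_{B^s_tE}=\sum_k2^{ks}\|P_kg\|_{L^2E}$. Bernstein's inequality gives
\begin{equation}\label{EQ04}
 \|P_kg\|_{L^2E}\les2^{k/2}\|g\|_{\cN(E)},\qquad
 \|G'\|_{B^{-1/2}_tE}\les\|G\|_{L^2E}^{1/2}\|G\|_{W^{1,2}E}^{1/2}.
\end{equation}
With $\delta_hb=b(\cdot+h)-b$, let $\cM(E)$ be the space of functions supported in $[0,1]$ for which
\[
 \|b\|_{\cM(E)}=\|b\|_{L^\infty E}+\sup_{h\ne0}|h|^{-1/2}\|\delta_hb\|_{L^2E}<\infty .
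\]
It is a Banach algebra if $E$ is, and the indicator functions of subintervals of $[0,1]$ are uniformly bounded in $\cM(\R)$. Whenever we apply the next lemma, $g$ is also square integrable with values in a larger space on which $b$ acts. The dyadic series below converge in $L^1_{\rm loc}$ with values in that space, so products and integrals have their usual meaning.

\begin{Lemma}\label{L01}
Assume that multiplication is bounded from $E_1\times E$ to $E$, and let $T\le1$.
\begin{itemize}
\item[(i)] $\|bg\|_{\cN(E)}\les\|b\|_{\cM(E_1)}\|g\|_{\cN(E)}$ and $\|bg\|_{B^{1/4}_tE}\les\|b\|_{\cM(E_1)}\|g\|_{B^{1/4}_tE}$.
\item[(ii)] If $g\in\cN(E)$, then $G(t)=\int_0^tg$ is continuous in $E$, and $\|\chi_TG\|_{\cM(E)}\les\|g\|_{\cN(E)}$.
\item[(iii)] If $g\in\cS$, then $\|\mathbf 1_{\mathcal I}g\|_{\cS}\to0$ as the length of the interval $\mathcal I\subset[0,1]$ tends to zero.
\end{itemize}
\end{Lemma}

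\begin{proof}
Write $g_k=P_kg$ and, for $k\ge1$, $g_k=G_k'$ with $\|G_k\|_{L^2}\les2^{-k}\|g_k\|_{L^2}$.

(i) Let $\|b\|_{\cM(E_1)}=1$. The case $g\in L^1E$ is clear, so let $g\in B^{-1/2}_tE$. Then $bg_0\in L^1E$. The mollification $b_k$ of $b$ at the scale $2^{-k}$ satisfies
\[
 \|b-b_k\|_{L^2}+2^{-k}\|b_k'\|_{L^2}\les2^{-k/2},\qquad \|b_k\|_{L^\infty}+2^{-k}\|b_k'\|_{L^\infty}\les1 .
\]
In the identity $bg_k=(b_kG_k)'-b_k'G_k+(b-b_k)g_k$, the last two terms are bounded in $L^1E$ by $C2^{-k/2}\|g_k\|_{L^2}$. By \eqref{EQ04}, the first has the same bound in $B^{-1/2}_tE$. Summation gives the first inequality. For the second, note that $\|g_k\|_{L^\infty}\les2^{k/2}\|g_k\|_{L^2}$, whence
\[
 \|\delta_h(bg_k)\|_{L^2}\les\min\{1,(2^k|h|)^{1/2}\}\|g_k\|_{L^2}.
\]
The characterization of Besov spaces by differences yields $\|bg_k\|_{B^{1/4}_tE}\les2^{k/4}\|g_k\|_{L^2}$, and we sum in $k$.

(ii) If $g\in L^1E$, then $\|\delta_hG\|_{L^2}^2\le\|\delta_hG\|_{L^\infty}\|\delta_hG\|_{L^1}\le|h|\|g\|_{L^1}^2$. This also covers $\chi_1g_0$. For $k\ge1$, both $\|G_k\|_{L^\infty}$ and $|h|^{-1/2}\|\delta_hG_k\|_{L^2}$ are at most $C2^{-k/2}\|g_k\|_{L^2}$. We sum and multiply by $\chi_T$.

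(iii) The mollifications of $g$ converge in $\cS$, so by (i) we may assume that $g\in W^{1,\infty}(\R,X)$. Then $\|\mathbf 1_{\mathcal I}g\|_{\cS}=O(|\mathcal I|^{1/4})$.
\end{proof}

We turn to the wave equation. Let $r=\dist(x,\Gc)$, and fix a small $r_0\le1$ so that normal coordinates identify the collar $\cC=\{x\in\Oe:r<r_0\}$ with $\Gc\times(0,r_0)$, smoothly up to the boundary. Set $T_0=r_0/4$, and let $\beta(r)$ be a smooth cutoff which equals $1$ for $r\le r_0/2$ and vanishes near $r_0$. In $\cC$ we have
\[
 \Delta=\partial_r^2+\kappa\,\partial_r+\Delta_r,
\]
where $\kappa$ is a smooth function and $\Delta_r$ is the Laplace-Beltrami operator of a metric on $\Gc$ depending smoothly on $r$. Let $A=(1-\Delta_0)^{1/2}$ and $\|u\|_m=\|A^mu\|_{L^2(\cC)}$. Since $A^m$ is a pseudodifferential operator of order $m$ on $\Gc$ which commutes with $\partial_r$,
\begin{equation}\label{EQ05}
 \|[A^m,\Delta]u\|_{L^2(\cC)}\les\|A^mu\|_{H^1(\cC)},\qquad0\le m\le2 .
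\end{equation}

\begin{Lemma}\label{L02}
Let $0\le m\le2$. If $w$ is smooth, $w_{tt}-\Delta w=f$ in $(0,1)\times\cC$, $w|_{r=0}=\psi$, and $w|_{r=r_0}=0$, then $E_m=\|w_t\|_m^2+\|A^mw\|_{H^1}^2$ satisfies
\begin{equation}\label{EQ06}
 \sup_{[0,1]}E_m+\int_0^1\|\partial_\nu w\|_{H^m(\Gc)}^2
 \les E_m(0)+\int_0^1\bigl(\|f\|_m^2+\|\psi\|_{H^{m+1}}^2+\|\psi_t\|_{H^m}^2\bigr).
\end{equation}
Moreover, there is $\gamma_0\ge1$ such that if $\re z\ge\gamma_0$, $u$ is smooth, $(z^2-\Delta)u=f$ in $\cC$, $u|_{r=0}=\psi$, and $u|_{r=r_0}=0$, then
\begin{equation}\label{EQ07}
 |z|\|u\|_m+\|A^mu\|_{H^1}+\|\partial_\nu u\|_{H^m(\Gc)}\les\|f\|_m+\|\psi\|_{H^{m+1}}+|z|\|\psi\|_{H^m}.
\end{equation}
\end{Lemma}

\begin{proof}
For $m=0$, \eqref{EQ06} is the hidden regularity inequality of \cite{LLT}. It results from the multipliers $w_t$ and $\beta\partial_rw$, and it holds with the same constant on every interval $(0,t)$ with $t\le1$. Applying it to $A^mw$ and using \eqref{EQ05} and Gronwall's inequality, we obtain the general case. Next, apply \eqref{EQ06} to $w=e^{zt}u$. Since $E_m(1)=e^{2\re z}E_m(0)$, the term $E_m(0)$ is absorbed when $\re z$ is large. Division by $\int_0^1e^{2t\re z}dt\le e^{2\re z}/2$ gives \eqref{EQ07}.
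\end{proof}

For $\re z>0$ and $\psi\in H^{1/2}(\Gc)$, let $u$ solve the last problem with $f=0$, and define $\Lambda(z)\psi=\partial_\nu u|_{\Gc}$. This operator is holomorphic in $z$. With $\langle\cdot,\cdot\rangle$ denoting the pairing on $\Gc$, Green's formula gives
\begin{equation}\label{EQ08}
 \re\langle z^{-1}\Lambda(z)\psi,\psi\rangle=\re\bigl(z\|u\|_{L^2}^2+z^{-1}\|\nabla u\|_{L^2}^2\bigr)\ge0 .
\end{equation}

\begin{Lemma}\label{L03}
We have $\Lambda(z)=A+z\cK(z)$, where $\cK(z)$ is bounded on $H^m(\Gc)$ uniformly for $\re z\ge\gamma_0$ and $1/2\le m\le3/2$.
\end{Lemma}

\begin{proof}
Let $\psi$ be smooth, and split it according to the spectrum of $A$. If its spectrum lies in $[1,2|z|]$, then \eqref{EQ07} bounds both $\Lambda(z)\psi$ and $A\psi$ in $H^m$ by $C|z|\|\psi\|_{H^m}$.

Assume that the spectrum lies in $(2|z|,\infty)$, and let $A_z=A(1+z^2A^{-2})^{1/2}$. On each eigenspace involved, $|A_z-A|\le|z|/2\le A/4$. Set $u_0=\beta e^{-rA_z}\psi$. Since $z^2-A_z^2-\Delta_0=-1$ and $\Delta_r-\Delta_0$ is a second order operator with coefficients of size $O(r)$,
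\[
 \|(z^2-\Delta)u_0\|_{m-1/2}\les\|re^{-rA_z}\psi\|_{m+3/2}+\|e^{-rA_z}\psi\|_{m+1/2}\les\|\psi\|_{H^m}.
\]
The function $u_1=u-u_0$ vanishes on $\partial\cC$, so \eqref{EQ07} yields $|z|\|u_1\|_{m-1/2}+\|A^{m-1/2}u_1\|_{H^1}\les\|\psi\|_{H^m}$. The equation for $u_1$ and \eqref{EQ05} then imply $\|\Delta A^{m-1/2}u_1\|_{L^2}\les|z|\|\psi\|_{H^m}$. By $H^2$ regularity and the trace theorem, $\|\partial_\nu u_1\|_{H^m(\Gc)}\les|z|\|\psi\|_{H^m}$. It remains to observe that $(\Lambda(z)-A)\psi=(A_z-A)\psi+\partial_\nu u_1$.
\end{proof}

We also denote by $\cK$ the operator which multiplies Laplace transforms by $\cK(z)$. By the Plancherel and Paley-Wiener theorems, it is causal and bounded on $e^{\gamma t}L^2(\R,H^m)$ for $\gamma\ge\gamma_0$. Hence it is bounded on $L^2((0,t),H^m)$, uniformly for $t\le1$.

The last lemma concerns the wave generated by the initial data. Let $Y=B^{2/p}_{p,1}(\Gc)$, and note that $B^1_{2,1}(\Gc)\subset Y\subset L^\infty(\Gc)$.

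\begin{Lemma}\label{L04}
Let $(w_0,w_1)\in H^1\times L^2$. Let $w^0$ solve the wave equation in $\Oe$ with these data and the boundary value $w_0|_{\Gc}$, and put $g=\partial_\nu w^0$.
\begin{itemize}
\item[(i)] We have $g\in L^2((0,T_0),H^{-1/2})$. If $w_0=0$ and $w_1\in H^{3/2}$, then $g\in L^2((0,T_0),H^{3/2})$.
\item[(ii)] For $T\le T_0$, we have $\|\chi_Tg\|_{\cN(Y)}+\|\chi_Tg\|_{B^{1/4}_tH^{-1/2}}\les\|d\|_{\cD}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $0\le m\le2$, and let $W$ be a wave in $\Oe$ which vanishes on $\Gc$ and has the data $(W_0,W_1)\in(H^{m+1}\cap H^1_0)\times H^m$. We claim that
\begin{equation}\label{EQ09}
 \|\partial_\nu W\|_{L^2((0,T_0),H^m)}\les\|W_0\|_{H^{m+1}}+\|W_1\|_{H^m}.
\end{equation}
By the finite speed of propagation, we may multiply the data by $\beta$ and solve in $\cC$. Expanding in the eigenfunctions of $A$ and approximating the coefficients in $H^1_0(0,r_0)\times L^2(0,r_0)$, we approximate these data in the norm $E_m^{1/2}$ by elements of $C_c^\infty(\cC)$. Thus \eqref{EQ06} implies \eqref{EQ09}, with no condition on the trace of $W_1$.

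Let $\cH f$ be the harmonic extension of $f|_{\Gc}$. Then $w^0-\cH w_0$ vanishes on $\Gc$, and (i) follows from \eqref{EQ09}. In (ii), the stationary part is harmless since $\|\partial_\nu\cH w_0\|_Y\les\|d\|_{\cD}$. As $\cH w_0\in B^{3/2}_{2,1}$, we may subtract it and assume that $w_0=0$ on $\Gc$.

Apply \eqref{EQ09} with $m=0$ to $W$ and to $W_t$, and interpolate. This shows that data in $(H^{4/3}\cap H^1_0)\times H^{1/3}$ give $g\in H^{1/3}((0,T_0),L^2)$. The extension by zero belongs to $H^{1/3}(\R,L^2)\subset B^{1/4}_tL^2$, and Lemma~\ref{L01}(i) gives the second bound in (ii).

For the first bound, let $D$ be $-\Delta$ on $\Oe$ with the Dirichlet condition. Then $w^0=W_t$, where $W$ has the data $(W_0,W_1)=(-D^{-1}w_1,w_0)\in B^{5/2}_{2,1}\times B^{3/2}_{2,1}$. Take Littlewood-Paley pieces of extensions of these data and apply $I-\cH$ to them. We obtain $W_i=\sum_{j\ge0}W_{ij}$, where $W_{ij}=0$ on $\Gc$ and
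\[
 \|W_{0j}\|_{H^{k+1}}+\|W_{1j}\|_{H^k}\le c_j2^{j(k-3/2)},\quad 3/4\le k\le9/4,\qquad \sum_jc_j\les\|d\|_{\cD}.
\]
Let $h_j$ be the normal derivative of the wave with the data $(W_{0j},W_{1j})$. Then $h_j'$ corresponds to the data $(W_{1j},\Delta W_{0j})$. Use \eqref{EQ09} with $m=3/4$ and $m=5/4$, together with $\|h\|_Y\les\|h\|_{H^{3/4}}^{1/2}\|h\|_{H^{5/4}}^{1/2}$, to get
\[
 2^{j/2}\|h_j\|_{L^2((0,T_0),Y)}+2^{-j/2}\|h_j'\|_{L^2((0,T_0),Y)}\les c_j .
\]
After extending $h_j$ in time, \eqref{EQ04} and Lemma~\ref{L01}(i) give $\|\chi_Th_j'\|_{\cN(Y)}\les c_j$. Since $g=\sum_jh_j'$, the proof is complete.
\end{proof}

\section{The nonhomogeneous elliptic problem}\label{sec4}
By Korn's inequality, the form $\fa(u,\phi)=(S(\nabla u),\nabla\phi)$ is coercive on $V$. Denote by $u=\cE_1F+\cE_2f+\cE_3h\in V$ the solution of
\[
 \fa(u,\phi)=(F,\nabla\phi)+(f,\phi)+\langle h,\phi\rangle,\qquad\phi\in V.
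\]
This is the Lam\'e system with the traction condition on $\Gc$ and the Dirichlet condition on $\Gf$. These surfaces are disjoint, so the $W^{2,l}$ estimates of \cite{ADN} hold for $1<l<\infty$, as does
\begin{equation}\label{EQ10}
 \|u\|_{H^{k+1}}\les\|F\|_{H^k}+\|f\|_{H^{k-1}}+\|h\|_{H^{k-1/2}},\qquad k=1,2 .
\end{equation}
Let $X^1=\{u\in V:\nabla u\in X\}$. The traces of its elements belong to $B^{1+2/p}_{p,1}(\Gc)\subset H^{1+2/p}(\Gc)$, and thus $A$ maps them to $Y$.

\begin{Lemma}\label{L05}
We have $\|u\|_{X^1}\les\|F\|_X+\|f\|_{L^2}^{1/2}\|f\|_{L^6}^{1/2}+\|h\|_Y$.
\end{Lemma}

\begin{proof}
Let $f=0$ first. Transposing the $W^{2,p'}$ estimate and interpolating with the $W^{2,p}$ estimate, using \cite{Se} to identify the intermediate spaces, we get the standard bound
\[
 \|u\|_{W^{1,p}}\les\|F\|_{L^p}+\|h\|_{B^{-1/p}_{p,p}}.
\]
Now let $F\in W^{1,p}(\Of\setminus\Sigma)$ and $h\in B^{1-1/p}_{p,p}$, and let $n$ be a unit normal to $\Sigma$. The map $b\mapsto S(b\otimes n)n=\lambda b+(\lambda+\mu)(b\cdot n)n$ is invertible. Hence there is $u_1\in W^{2,p}(\Of\setminus\Sigma)$, supported near $\Sigma$ and vanishing on it, such that $S(\nabla u_1)n$ and $Fn$ have the same jump across $\Sigma$. The $W^{2,p}$ estimate applies to $u-u_1$, and so
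\[
 \|u\|_{W^{2,p}(\Of\setminus\Sigma)}\les\|F\|_{W^{1,p}(\Of\setminus\Sigma)}+\|h\|_{B^{1-1/p}_{p,p}}.
\]
Real interpolation with the parameters $(3/p,1)$ gives the claim for $F$ and $h$. For $f$, we combine the $H^2$ and $W^{2,6}$ estimates with $\|G\|_X\les\|G\|_{H^1}^{1/2}\|G\|_{W^{1,6}}^{1/2}$. The latter holds since $H^1\subset B^{3/p-1/2}_{p,\infty}$ and $W^{1,6}\subset B^{3/p+1/2}_{p,\infty}$ for $p\ge6$.
\end{proof}

\section{Solution to a linear parabolic-wave system}\label{sec5}
In this section, $\rho_0$ is any bounded nonnegative function. Given $\ell\in L^2((0,T),V')$, we look for $v\in L^2((0,T),V)$ and $w\in H^1((0,T)\times\Oe)$ with $w(0)=w_0$, $w=w_0+\xi$ on $\Gc$, and
\begin{equation}\label{EQ11}
 (\rho_0(v(t)-v_0),\phi)+(w_t(t)-w_1,\phi)_{\rm e}+\int_0^t\bigl(\fa(v,\phi)+(\nabla w,\nabla\phi)_{\rm e}\bigr)=\int_0^t\ell(\phi)
\end{equation}
for a.e.~$t$ and all $\phi\in H^1_0(\Omega)$. When $\ell(\phi)=-(F,\nabla\phi)$, we speak of the solution with the \emph{force} $F$.

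\begin{Lemma}\label{L06}
For $(v_0,w_0,w_1)\in L^2\times H^1\times L^2$, the problem \eqref{EQ11} has a unique solution, and
\begin{equation}\label{EQ12}
 \|v\|_{L^2V}+\|(w_t,\nabla w)\|_{L^\infty L^2}\les\|v_0\|_{L^2}+\|(w_1,\nabla w_0)\|_{L^2}+\|\ell\|_{L^2V'} .
\end{equation}
Let $T\le T_0$, let the force be $F\in L^2((0,T),L^2)$, and let $g$ be as in Lemma~\ref{L04}. Extend $F$ and $g$ by zero outside $(0,T)$. Then $v$ has an extension in $L^2((0,\infty),V)$ whose Laplace transform satisfies, for $\re z>0$ and $\phi\in V$,
\begin{equation}\label{EQ13}
 (\rho_0(z\hat v-v_0),\phi)+\fa(\hat v,\phi)+\langle z^{-1}\Lambda(z)\hat v,\phi\rangle=-(\hat F,\nabla\phi)-\langle\hat g,\phi\rangle .
\end{equation}
\end{Lemma}

\begin{proof}
Use Galerkin approximations in $H^1_0(\Omega)$ for the function $U$ which equals $\xi$ in $\Of$ and $w-w_0$ in $\Oe$, replacing $\rho_0$ by $\rho_0+1/n$ at the $n$th step. Testing with $U_t$ gives \eqref{EQ12}, and a weak limit solves \eqref{EQ11}. If all data vanish, then $\phi=U(t)$ in \eqref{EQ11} gives
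\[
 \frac12\frac d{dt}\Bigl(\|\sqrt{\rho_0}\,\xi\|_{L^2}^2+\|w\|_{L^2}^2+\Bigl\|\int_0^t\nabla w\Bigr\|_{L^2}^2\Bigr)+\fa(\xi,\xi)=0,
\]
which proves uniqueness.

The same construction applies on $(0,\infty)$ when $\Oe$ is replaced by $\cC$, with the Dirichlet condition at $r=r_0$. Let $(v,w^{\cC})$ solve this problem with the data $(v_0,0,0)$ and $\ell(\phi)=-(F,\nabla\phi)-\langle g,\phi\rangle$. By the finite speed of propagation, $w^{\cC}=0$ for $r>t$. Hence $(v,w^0+w^{\cC})$ is the solution of the original problem on $(0,T)$. The Laplace transform of $w^{\cC}$ solves $(z^2-\Delta)u=0$ in $\cC$ with the boundary value $\hat v/z$ on $\Gc$, and \eqref{EQ13} follows.
\end{proof}

By Lemma~\ref{L03}, the identity \eqref{EQ13} implies that
\begin{equation}\label{EQ14}
 \partial_t(\rho_0v,\phi)+\fa(v,\phi)+(F,\nabla\phi)+\langle g+A\xi+\cK v,\phi\rangle=0\qquad\text{on }(0,T).
\end{equation}
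The following theorem takes the place of maximal regularity.

\begin{Theorem}\label{T04}
Let $T\le T_0$, and assume that $L=\|\chi_TF\|_{\cS}+\|d\|_{\cD}$ is finite. Then the solution with the force $F$ satisfies $\|v\|_T\les L$ and
\begin{equation}\label{EQ15}
 \Bigl\|\int_0^t(A\xi+\cK v)\Bigr\|_{L^\infty(\Gc)}\les t^{1/(p+4)}L,\qquad t\le T .
\end{equation}
\end{Theorem}

\begin{proof}
Take $v$ from \eqref{EQ13}, extended by zero to $t<0$. Define $\cR v=\cE_3A\int_{-\infty}^tv$. By Section~\ref{sec4}, the operator $\cE_3A$ is bounded on $V$, $V\cap H^2$, and $X^1$. After multiplication by $e^{-\gamma t}$, integration in time becomes convolution with a kernel of mass $1/\gamma$. We may thus fix $\gamma\ge\gamma_0$ such that $\cR$ has norm at most $1/2$ on $L^2V$, $L^2(V\cap H^2)$, and $\cN(X^1)$ with this weight. Below, all functions are multiplied by $e^{-\gamma t}$ before norms or projections $P_k$ are taken, and $\re z=\gamma$. By Lemmas~\ref{L01}(i) and~\ref{L04},
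\[
 \|F\|_{\cS}+\|g\|_{\cN(Y)}+\|g\|_{B^{1/4}_tH^{-1/2}}\les L.
\]

\emph{Step 1: The initial velocity.} Write $v_0=\sum_{j\ge0}v_j$, where $\sum_j(2^{j/2}\|v_j\|_{L^2}+2^{-j/2}\|v_j\|_V)\les\|v_0\|_{\cB}$. For $t>0$, set
\[
 \tilde v=\sum_je^{-4^jt}v_j,\qquad f=\sum_j4^je^{-4^jt}v_j .
\]
The Laplace transform of $e^{-4^jt}\mathbf 1_{t>0}$ is $(z+4^j)^{-1}$, so its $B^s_t$ norm is $O(4^{j(s-1/2)})$ for $s=\pm1/4$. Using also Lemma~\ref{L05} and $V\subset L^6$, we get
\begin{equation}\label{EQ16}
 \|\tilde v\|_{B^{1/4}_tV}+\|f\|_{B^{-1/4}_tL^2}+\|\cE_2(\rho_0f)\|_{L^1X^1}\les L .
\end{equation}

\emph{Step 2: Regularity in time.} The function $u=v-\tilde v$ satisfies $z\hat v-v_0=z\hat u-\hat f$. The form $\fa_z=\fa+\langle z^{-1}\Lambda(z)\cdot,\cdot\rangle$ is uniformly bounded on $V$ by Lemma~\ref{L03}, and its real part is uniformly coercive by \eqref{EQ08}. Taking $\phi=\hat u$ in \eqref{EQ13}, we obtain
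\[
 \bigl|z\|\sqrt{\rho_0}\,\hat u\|_{L^2}^2+\fa_z(\hat u,\hat u)\bigr|\les\Xi\,\bigl(\|\hat u\|_V+|z|^{1/2}\|\sqrt{\rho_0}\,\hat u\|_{L^2}\bigr),
\]
where $\Xi=\|\hat F\|_{L^2}+\|\hat g\|_{H^{-1/2}}+\|\hat{\tilde v}\|_V+|z|^{-1/2}\|\hat f\|_{L^2}$. The real part bounds $\|\hat u\|_V^2$ by the right side. The triangle inequality then gives the same bound for $|z|\|\sqrt{\rho_0}\,\hat u\|_{L^2}^2$. Therefore $\|\hat u\|_V+|z|^{1/2}\|\sqrt{\rho_0}\,\hat u\|_{L^2}\les\Xi$. By Plancherel's theorem on each dyadic block and \eqref{EQ16},
\begin{equation}\label{EQ17}
 \|v\|_{B^{1/4}_tV}+\|u\|_{B^{1/4}_tV}+\|\sqrt{\rho_0}\,u\|_{B^{3/4}_tL^2}\les L .
\end{equation}
Lemma~\ref{L05} implies
\[
 2^{k/2}\|P_k\cE_2(\rho_0u)\|_{L^2X^1}\les\bigl(2^{3k/4}\|P_k\sqrt{\rho_0}\,u\|_{L^2L^2}\bigr)^{1/2}\bigl(2^{k/4}\|P_ku\|_{L^2V}\bigr)^{1/2},
\]
and summing in $k$ we arrive at
\begin{equation}\label{EQ18}
 \|\cE_2(\rho_0u_t)\|_{B^{-1/2}_tX^1}\les L .
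\end{equation}

\emph{Step 3: Regularity in space.} The equation \eqref{EQ13} may be written as
\begin{equation}\label{EQ19}
 (I+\cR)v=v^*-\cE_3\cK v,\qquad v^*=-\cE_1F-\cE_3g-\cE_2(\rho_0(u_t-f)).
\end{equation}
By Lemma~\ref{L05}, \eqref{EQ16}, and \eqref{EQ18}, we have $\|v^*\|_{\cN(X^1)}\les L$. Also, $\|\cK v\|_{L^2H^{1/2}}\les L$ by \eqref{EQ17}, so \eqref{EQ19} shows that $\|v^*\|_{L^2V}\les L$. Decompose
\begin{equation}\label{EQ20}
 v=v^{(1)}+v^{(2)},\qquad v^{(1)}=(I+\cR)^{-1}v^*,\qquad v^{(2)}=-(I+\cR)^{-1}\cE_3\cK v .
\end{equation}
Then $v^{(1)}$ is bounded by $CL$ in $\cN(X^1)\cap L^2V$, and so is $v^{(2)}$ in $L^2H^2$, by \eqref{EQ10}. In particular, \eqref{EQ04} gives
\[
 \|P_kv^{(1)}\|_{L^2H^{1+2/p}(\Gc)}\les2^{k/2}L,\qquad \|P_kv^{(1)}\|_{L^2H^{1/2}(\Gc)}+\|P_kv^{(2)}\|_{L^2H^{3/2}(\Gc)}\les L.
\]
Interpolating, and using Lemma~\ref{L03} with $H^{1+1/p}(\Gc)\subset Y$, we get
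\begin{equation}\label{EQ21}
 \|P_k\cK v\|_{L^2Y}\les\|P_kv\|_{L^2H^{1+1/p}(\Gc)}\les2^{k\theta/2}L,\qquad\theta=\frac{p+2}{p+4}<1 .
\end{equation}
Thus $\|\cK v\|_{B^{-1/2}_tY}\les L$, and Lemma~\ref{L05} yields $\|v^{(2)}\|_{\cN(X^1)}\les L$. Together with \eqref{EQ17} and Lemma~\ref{L01}(i), this proves $\|v\|_T\les L$.

Finally, by \eqref{EQ21}, the integral of $e^{-\gamma\tau}\cK v$ over $(0,t)$ is bounded in $Y$ by
\[
 CL\sum_k\min\{t^{1/2},2^{-k/2}\}2^{k\theta/2}\les t^{1/(p+4)}L.
\]
An integration by parts removes the weight. Since $\|A\xi(t)\|_Y\les\|v\|_T$ by Lemma~\ref{L01}(ii), we obtain \eqref{EQ15}.
\end{proof}

The next lemma is needed for Theorem~\ref{T02}. Its norms are taken over $(0,T)$, and $C_d$ denotes a constant which may depend on the data and on $T$.

\begin{Lemma}\label{L07}
Let $\Sigma=\emptyset$ and $T\le T_0$, and let the data be as in Theorem~\ref{T02}. Assume that $F\in H^1L^2$ and $F|_{t=0}=-q(\rho_0)I$. Then the solution with the force $F$ satisfies $v(0)=v_0$, $v\in H^{3/2}L^2$, and
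\begin{equation}\label{EQ22}
 \|v_t\|_{L^2V}\les\|F_t\|_{L^2L^2}+C_d .
\end{equation}
If $(E^1,E)$ is $(X^1,X)$ or $(V\cap H^3,H^2)$, then, uniformly in $k\ge0$,
\begin{equation}\label{EQ23}
 \|e^{-kt}v\|_{L^2E^1}\les\|e^{-kt}F\|_{L^2E}+C_d(1+\|F_t\|_{L^2L^2}).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathbb P_0=S(\nabla v_0)-q(\rho_0)I$, and let $(\dot v,\dot w)$ be the solution with the force $F_t$ and the data $(\rho_0^{-1}\dive\mathbb P_0,w_1,0)$. By \eqref{EQ03}, we have $\dot w=v_0+\int_0^t\dot v$ on $\Gc$ and $(\dive\mathbb P_0,\phi)=-(\mathbb P_0,\nabla\phi)$ for $\phi\in V$. Integrating \eqref{EQ11} in time, we see that $(v_0+\int_0^t\dot v,\int_0^t\dot w)$ solves the problem with the force $F$. Hence $v_t=\dot v$, and \eqref{EQ12} gives \eqref{EQ22}. Next, \eqref{EQ14} for $\dot v$ shows that $\rho_0v_t\in H^1V'$. Since also $\rho_0v_t\in L^2V$, we get $\rho_0v_t\in H^{1/2}L^2$, so $v\in H^{3/2}L^2$.

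By \eqref{EQ14}, the decomposition \eqref{EQ20} holds on $(0,T)$ with $v^*=-\cE_1F-\cE_3g-\cE_2(\rho_0v_t)$. The Volterra operator $I+\cR$ is invertible on $L^2((0,t),E^1)$ and on $L^2((0,t),V\cap H^2)$, uniformly for $t\le T$. Denote by $L(t)$ the sum of $\|F\|_{L^2((0,t),E)}$ and the last term in \eqref{EQ23}. By Section~\ref{sec4}, Lemma~\ref{L04}(i), and \eqref{EQ22},
\[
 \|v^{(1)}\|_{L^2((0,t),E^1)}+\|v^{(2)}\|_{L^2((0,t),H^2)}\les L(t).
\]
Consequently $v$, and then $\cK v$, are bounded by $CL(t)$ in $L^2((0,t),H^m(\Gc))$, where $m=1+1/p$ in the first case and $m=3/2$ in the second. As $\cE_3$ maps $H^m$ to $E^1$, we conclude that $\|v\|_{L^2((0,t),E^1)}\les L(t)$ for all $t\le T$. We square this inequality and integrate it against the probability measure $2ke^{-2kt}dt+e^{-2kT}\delta_T$ on $[0,T]$, which gives \eqref{EQ23}.
\end{proof}

\section{Solution to the Navier-Stokes-wave system}\label{sec6}
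Write $\mathbb P=S(\nabla v)+F[v]$, where $F[v]=\mathbb A(\nabla\xi)\nabla v+Q(\rho_0,\nabla\xi)$ and
\begin{align*}
 \mathbb A(M)M'&=S(M'(I+M)^{-1})\cof(I+M)-S(M'),\\
 Q(\rho,M)&=-q(\rho/\det(I+M))\cof(I+M).
\end{align*}
Denote by $\Pi v$ the velocity of the linear solution with the data $d$ and the force $F[v]$, and by $v^L$ the one with the data $d$ and no force. By Lemma~\ref{L06}, weak solutions of \eqref{EQ01} correspond to fixed points of $\Pi$. Set
\[
 \omega(T)=T^{1/4}+T\|\rho_0\|_X .
\]

\subsection{Estimates on the nonlinear terms}
\begin{Lemma}\label{L08}
If $T\le T_0$, $\eps$ is sufficiently small, and $\|v\|_T,\|v'\|_T\le\eps$, then
\[
 \|\chi_TF[0]\|_{\cS}\les\omega(T),\qquad
 \|\chi_T(F[v]-F[v'])\|_{\cS}\les(\eps+\omega(T))\|v-v'\|_T .
\]
\end{Lemma}

\begin{proof}
Let $M=\chi_T\nabla\xi$ and $M'=\chi_T\nabla\xi'$. By Lemma~\ref{L01}(ii), their norms in the Banach algebra $\cM(X)$ are $O(\eps)$, and $\|M-M'\|_{\cM(X)}\les\|v-v'\|_T$. The function $\mathbb A$ is analytic near zero and $\mathbb A(0)=0$. Its power series gives $\|\mathbb A(M)\|_{\cM(X)}\les\eps$ and $\|\mathbb A(M)-\mathbb A(M')\|_{\cM(X)}\les\|v-v'\|_T$. Lemma~\ref{L01}(i) now bounds the difference of the viscous terms by $C\eps\|v-v'\|_T$.

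The difference of the pressure terms is $b\,(M-M')$, where $b=\chi_T\int_0^1\partial_MQ(\rho_0,M'+\tau(M-M'))\,d\tau$. By the assumption on $q$, the function $\partial_MQ$ is Lipschitz in both arguments on the relevant set. Hence $\|b\|_{L^\infty X}\les1+\|\rho_0\|_X$ and $\|b\|_{\cM(L^\infty)}\les1$. Since $\|\chi_T\|_{B^{1/4}_t}\les T^{1/4}$, we obtain
\[
 \|b(M-M')\|_{L^1X}+\|b(M-M')\chi_T\|_{B^{1/4}_tL^2}\les\omega(T)\|v-v'\|_T .
\]
The bound on $F[0]=-q(\rho_0)I$ follows in the same way.
\end{proof}

\subsection{Contracting property}
\begin{Proposition}\label{P01}
There are constants $\eps_0,C_0>0$ such that if $T\le T_0$ and
\begin{equation}\label{EQ24}
 \|v^L\|_T+\omega(T)\le\eps\le\eps_0,
\end{equation}
then $\Pi$ is a contraction of the ball $\{\|v\|_T\le C_0\eps\}$ into itself. Its fixed point is the only weak solution in $\cZ_T$.
\end{Proposition}

\begin{proof}
For $v$ and $v'$ in the ball, Theorem~\ref{T04} and Lemma~\ref{L08} give
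\[
 \|\Pi0\|_T\le C\eps,\qquad\|\Pi v-\Pi v'\|_T\le C(C_0+1)\eps\|v-v'\|_T .
\]
The first claim follows by taking $C_0=2C$ and then $\eps_0$ small. The fixed point $v$ satisfies $\|\nabla\xi\|_{L^\infty X}\les\eps$, so it is a weak solution.

Let $v'\in\cZ_T$ be another weak solution, and let $t_0$ be the largest time such that $v=v'$ on $(0,t_0)$. Suppose that $t_0<T$. By Lemma~\ref{L01}(i) and (iii), both $\|v\|_{t_0+h}$ and $\|v'\|_{t_0+h}$ are at most $C\eps$ for small $h>0$. If $\eps_0$ is small, the difference estimate on $(0,t_0+h)$ gives $\|v-v'\|_{t_0+h}\le\frac12\|v-v'\|_{t_0+h}$, which contradicts the choice of $t_0$. Finally, $v$ determines $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T01}]
By Theorem~\ref{T04} and Lemma~\ref{L01}(iii), we have $\|v^L\|_T\to0$ as $T\to0$. Thus \eqref{EQ24} holds with $\eps=\eps_0/2$ for all small $T$, and Proposition~\ref{P01} applies. Lemma~\ref{L01}(ii) gives $\nabla\eta\in C([0,T],X)$, and then $\rho=\rho_0/J\in C([0,T],X)$. The map $\eta(t)$ is bi-Lipschitz since $\xi(t)$ is small in $W^{1,\infty}$. The bound on $w$ is \eqref{EQ12}. Finally, $v^L$ is a bounded linear function of $d$, so \eqref{EQ24} holds with $\eps=\eps_0$ for nearby data, and the fixed point is a Lipschitz function of $v^L$.
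\end{proof}

\subsection{Uniform boundedness of the iterates in higher norms}
\begin{proof}[Proof of Theorem~\ref{T02}]
Take $\Sigma=\emptyset$. We decrease $\eps_0$, independently of the data, and prove the assertion on \emph{every} interval for which \eqref{EQ24} holds. This is used in Section~\ref{sec7}. The iterates $v^0=0$, $v^{n+1}=\Pi v^n$ converge to the solution in $\cZ_T$ and satisfy $\|\nabla\xi^n\|_{L^\infty X}\les\eps$. Note that $F[v^n]|_{t=0}=-q(\rho_0)I$ whenever $v^n\in H^1V$.

First, $|\partial_tF[v^n]|\les\eps|\nabla v^n_t|+|\nabla v^n|^2+|\nabla v^n|$. The Gagliardo-Nirenberg inequality
\[
 \|b'\|_{L^4(0,T)}^2\le C\|b\|_{L^\infty}\|b''\|_{L^2}+C_T\|b\|_{L^\infty}^2
\]
holds with $C$ independent of $T$, by scaling. Applying it to $b=\nabla\xi^n(\cdot,x)$ and integrating in $x$, we get $\|\partial_tF[v^n]\|_{L^2L^2}\le C\eps\|v^n_t\|_{L^2V}+C_d$. By \eqref{EQ22},
\[
 \|v^{n+1}_t\|_{L^2V}\le C\eps\|v^n_t\|_{L^2V}+C_d.
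\]
Thus $v^n$ is bounded in $H^1V$, and $\partial_tF[v^n]$ is bounded in $L^2L^2$.

Second, $\|F[v^n]\|_X\le C\eps\|v^n\|_{X^1}+C_d$. By \eqref{EQ23} with $k=0$, the sequence $v^n$ is bounded in $L^2X^1$, so $\nabla v^n$ is bounded in $L^2L^\infty$.

Third, the Moser inequalities give
\[
 \|F[v^n]\|_{H^2}\le C\eps\|v^n\|_{H^3}+C_d(1+\|\nabla v^n\|_{L^\infty})\|\xi^n\|_{H^3}+C_d .
\]
Set $y_n=\|e^{-kt}v^n\|_{L^2H^3}$. The Cauchy-Schwarz inequality yields $e^{-kt}\|\xi^n(t)\|_{H^3}\le(2k)^{-1/2}y_n$, and \eqref{EQ23} then implies
\[
 y_{n+1}\le(C\eps+C_dk^{-1/2})y_n+C_d.
\]
For large $k$, the sequence $y_n$ is bounded.

Passing to the limit, we obtain $v\in H^1V\cap L^2H^3$. Lemma~\ref{L07} with the force $F[v]$ gives $v\in H^{3/2}L^2$, so $v\in K^3$. Also, $R=J/\rho_0\in H^1H^2$. The trace of $v$ belongs to $H^{5/4}L^2(\Gc)\cap L^2H^{5/2}(\Gc)$. Hence the Dirichlet datum $\xi$ of $w$ lies in $H^{9/4}((0,T)\times\Gc)\cap C([0,T],H^{7/4}(\Gc))$, and it satisfies $\xi(0)=0$ and $\xi_t(0)=w_1$. For such a datum and $(w_0,w_1)\in H^{9/4}\times H^{5/4}$, the regularity theorem of \cite{LLT}, in the form \cite[Lemma~3.5]{KLT1}, gives $(w,w_t)\in C([0,T],H^{9/4}\times H^{5/4})$.
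\end{proof}

\section{Nonexistence at the endpoint exponents}\label{sec7}
Take $\Sigma=\emptyset$ and $w_0=0$. Fix $\bar\rho>0$ with $q'(\bar\rho)\ne0$. Let $\bar v$ be smooth, equal to zero on $\Gc$ and near $\Gf$, and such that $S(\nabla\bar v)\nu=q(\bar\rho)\nu$ on $\Gc$. Fix a ball $U\Subset\Of$ with the center $x_0$. In each case of Theorem~\ref{T03}, we parametrize the data by $\sigma$ in an open subset $\cO$ of a Banach space $\mathcal X$:
\begin{itemize}
\item[(a)] $\mathcal X$ is the closure of $C_c^\infty(U)$ in $H^{3/2}\cap L^\infty$, the set $\cO$ is given by a small bound on $\|\sigma\|_{L^\infty}$, and $(\rho_0,v_0,w_1)=(q^{-1}(q(\bar\rho)+\sigma),\bar v,0)$, where $q^{-1}$ is the local inverse;
\item[(b)] $\cO=\mathcal X$ is the closure of $C_c^\infty(U)$ in $H^{1/2}$, and $(\rho_0,v_0,w_1)=(\bar\rho,\bar v+\sigma,0)$;
\item[(c)] $\cO=\mathcal X$ is the closure of $C_c^\infty(\Oe)$ in $H^{1/2}$, and $(\rho_0,v_0,w_1)=(\bar\rho,\bar v,\sigma)$.
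\end{itemize}
We call $\sigma$ \emph{regular} if it lies in the dense subspace $C_c^\infty$ named above. The corresponding data satisfy the hypotheses of Theorem~\ref{T02}.

\subsection{Deformation in a short time}
\begin{Lemma}\label{L09}
There is $c>0$ such that the following holds for every sufficiently small $\eps>0$. Given a regular $\sigma\in\cO$ and a sufficiently small $T>0$, there are regular $\sigma_N\to\sigma$ in $\mathcal X$ such that, for large $N$, the solution corresponding to $\sigma_N$ exists on $(0,T)$, belongs to $K^3$, and satisfies
\[
 c\eps\le\sup_{[0,T]}\|\nabla\xi\|_{L^\infty}\le C\eps .
\]
\end{Lemma}

\begin{proof}
Let $\vartheta(x)=x_1x_2\varphi(x)$, where $\varphi$ is a smooth cutoff supported in the unit ball and equal to $1$ near the origin. Set
\[
 \Theta_N=\frac1N\sum_{j=N+1}^{2N}4^{-j}\vartheta(2^j(x-x_0)).
\]
Then $\nabla^2\Theta_N$ is uniformly bounded, it vanishes for $|x-x_0|\ge2^{-N}$, and $\partial_1\partial_2\Theta_N(x_0)=1$. Also, $\dive S(\nabla^2\Theta_N)=(2\lambda+\mu)\nabla\Delta\Theta_N$. Fix a point $x_*\in\Gc$, a unit vector $\mathbf e$, and a nonzero smooth $\psi\ge0$ supported in the unit ball centered at $-2\nu(x_*)$. We take $\sigma_N=\sigma+\eps e_N$, where, in the three cases,
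\[
 e_N=\frac{2(2\lambda+\mu)}T\Delta\Theta_N,\qquad
 e_N=-\frac{2\lambda+\mu}{\bar\rho}\nabla\Delta\Theta_N,\qquad
 e_N=\frac{\mathbf e}N\sum_{j=N+1}^{2N}2^j\psi(2^j(x-x_*)).
\]
In (b) and (c), the $j$th summand has $L^2$ norm $O(2^{-j/2}/N)$ and $H^1$ norm $O(2^{j/2}/N)$. By the $J$-method of interpolation, $e_N$ is bounded in $\cB$ in case (b) and in $B^{1/2}_{2,1}$ in case (c), while $\|e_N\|_{H^{1/2}}\les N^{-1/2}$. In (a), the same argument with $H^1$ and $H^2$ gives
\[
 \|e_N\|_X\les\|e_N\|_{B^{3/2}_{2,1}}\les T^{-1},\qquad \|e_N\|_{H^{3/2}}\les T^{-1}N^{-1/2}.
\]
Moreover, $\|e_N\|_{L^\infty}\les(TN)^{-1}$ in (a), because $\Delta\vartheta$ is supported in an annulus. Thus $\sigma_N\to\sigma$ in every case.

\emph{The upper bound.} We claim that $\|v^L\|_T+\omega(T)\les\eps$ for small $T$, uniformly in large $N$. In (b) and (c) the density is fixed, and the claim follows from linearity, Theorem~\ref{T04}, and Lemma~\ref{L01}(iii). In (a), we have $\omega(T)\les T^{1/4}+T\|\sigma\|_X+\eps$. Furthermore, $v^L-\bar v$ is the solution with zero data and the force $S(\nabla\bar v)$. As the constant in Theorem~\ref{T04} depends on the density only through its upper bound, we get $\|v^L\|_T\les T^{1/4}$, which proves the claim.

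By Section~\ref{sec6}, the solution exists on $(0,T)$, lies in $K^3$, and satisfies $\|v\|_T\les\eps$. Lemmas~\ref{L08} and~\ref{L01}(ii) give
\begin{equation}\label{EQ25}
 \int_0^t\mathbb P=S(\nabla\xi(t))-tq(\rho_0)I+G(t),\qquad\|G(t)\|_X\les\eps^2 .
\end{equation}

\emph{The lower bound in (a) and (b).} Let $\xi_{\rm av}$ and $G_{\rm av}$ be the averages over $(0,T)$. Averaging the identity $\rho_0(v(t)-v_0)=\dive\int_0^t\mathbb P$, we obtain
\[
 \dive S(\nabla\xi_{\rm av})+\dive G_{\rm av}=\frac{\rho_0\xi(T)}T-\rho_0v_0+\frac T2\nabla q(\rho_0).
\]
By the choice of $e_N$, the right side equals $\eps\dive S(\nabla^2\Theta_N)$ plus a function which is bounded in $L^\infty$ uniformly in $N$. Consider
\[
 \zeta=\xi_{\rm av}-\eps\nabla\Theta_N+\cE_1G_{\rm av}.
\]
Both $\nabla\zeta$ and $\dive S(\nabla\zeta)$ are bounded uniformly in $N$, so $\nabla\zeta$ is equicontinuous in $U$ by interior regularity. On the other hand, $\|\nabla\cE_1G_{\rm av}\|_{L^\infty}\les\eps^2$ by Lemma~\ref{L05}. Comparing $\partial_2\zeta_1$ at $x_0$ and at a point at the distance $2^{-N}$, we find
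\[
 2\sup_{[0,T]}\|\nabla\xi\|_{L^\infty}\ge\eps-C\eps^2-o(1)\qquad\text{as }N\to\infty .
\]

\emph{The lower bound in (c).} By \eqref{EQ14}, we have $\mathbb P\nu=g+A\xi+\cK v$ on $\Gc$. Hence \eqref{EQ25} and \eqref{EQ15} imply, for $t\le T$,
\begin{equation}\label{EQ26}
 \Bigl\|\int_0^tg\Bigr\|_{L^\infty(\Gc)}\les\sup_{[0,T]}\|\nabla\xi\|_{L^\infty}+\eps^2+C_\sigma T^{1/(p+4)} .
\end{equation}
If $T$ is small, then $\sigma$ does not contribute to $g$, by the finite speed of propagation. With $D$ as in the proof of Lemma~\ref{L04}, the average of $\int_0^tg$ over $(0,T)$ therefore equals
\[
 \eps\,\partial_\nu D^{-1}e_N-\eps T^{-1}\partial_\nu\sin(TD^{1/2})D^{-3/2}e_N .
\]
Since $H^3\subset C^1$, the second term is bounded by $CT^{-1}\|e_N\|_{L^2}$, which tends to zero. Comparison with an interior ball tangent at $x_*$ shows that the Poisson kernel of $\Oe$ with the pole $x_*$ is at least $4^j/C$ on the support of the $j$th summand of $e_N$. Thus $|\partial_\nu D^{-1}e_N(x_*)|\ge1/C$. The lower bound follows from \eqref{EQ26} by choosing first $\eps$ small, then $T$ small, and then $N$ large.
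\end{proof}

\subsection{Stability and the category argument}
\begin{proof}[Proof of Theorem~\ref{T03}]
Fix a small $\eps$ in Lemma~\ref{L09}, and put $c_0=c\eps/2$. Let $\cO_n$ be the set of $\sigma\in\cO$ which admit a weak solution on $(0,1/n)$ with $\|\nabla\xi\|_{L^\infty}\le c_0$. By Baire's theorem, it suffices to show that every $\cO_n$ is nowhere dense.

Suppose that $\cO_n$ is dense in a nonempty open subset of $\cO$. By Lemma~\ref{L09}, this subset contains a regular $\sigma$ whose solution $v$ belongs to $K^3$ on an interval $(0,T)$ with $T\le1/n$, and satisfies
\begin{equation}\label{EQ27}
 2c_0\le\sup_{[0,T]}\|\nabla\xi\|_{L^\infty}\le C\eps .
\end{equation}
Choose $\sigma^k\in\cO_n$ converging to $\sigma$, with the corresponding weak solutions $v^k$. Then $\rho_0^k\to\rho_0$ uniformly, and the initial velocities converge in $L^2$. The difference $u=v^k-v$ solves \eqref{EQ11} with the density $\rho_0^k$, the differences of the initial data, and
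\[
 \ell(\phi)=-(F^k-F,\nabla\phi)-((\rho_0^k-\rho_0)v_t,\phi),
\]
where $F^k$ and $F$ are the nonlinear forces of the two solutions. Pointwise,
\[
 |F^k-F|\les c_0|\nabla u|+(1+|\nabla v|)|\nabla\xi^k-\nabla\xi|+|\rho_0^k-\rho_0| .
\]
Let $y(t)=\|u\|_{L^2((0,t),V)}^2$, so that $\|\nabla\xi^k(t)-\nabla\xi(t)\|_{L^2}^2\le y(t)$. By \eqref{EQ12},
\[
 y(t)\le o(1)+Cc_0^2\,y(t)+C\int_0^t(1+\|\nabla v\|_{L^\infty}^2)\,y\,d\tau\qquad\text{as }k\to\infty .
\]
The second term on the right is absorbed since $\eps$ is small, and $\nabla v\in L^2L^\infty$ since $v\in K^3$. Gronwall's inequality gives $y(T)\to0$. Hence $\nabla\xi^k(t)\to\nabla\xi(t)$ in $L^2$ for every $t\le T$, and so $\|\nabla\xi(t)\|_{L^\infty}\le c_0$. This contradicts \eqref{EQ27}. The assertion of the theorem therefore holds for a residual set of $\sigma\in\cO$ in each of the three cases.
\end{proof}

\end{document}
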